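# Global eigenvector fluctuations of Wigner matrices under optimal moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges proved that the partial sums of the squared eigenvector entries of a Wigner matrix converge to a bivariate Brownian bridge if the entries have a density and match twelve Gaussian moments. He conjectured a necessary and sufficient condition involving four moments. We prove the functional limit theorem assuming only a finite fourth moment off the diagonal and a finite variance on it. We show that both conditions are necessary and determine exactly when the limit is the bridge. We also find the order of the fluctuations for every entry law of finite variance, and the limit process for heavy-tailed and sparse matrices.

## 1. Introduction

Let $X$ be an $n\times n$ real symmetric or complex Hermitian matrix with independent entries on and above the diagonal. The entries above the diagonal are distributed as $x$, and those on it as $y$. These laws may depend on $n$. Except in Theorem 5 we assume:

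**(A)** $\mathbb Ex=0$, $\mathbb E|x|^2=1$, $x\overset d=\bar x$, the laws of $y$ are tight, and $\mathbb E[|x|^2;|x|>\varepsilon\sqrt n]\to0$ for every $\varepsilon>0$.

The condition $x\overset d=\bar x$ is automatic for real matrices. It makes the law of $X$ invariant under conjugation by permutations, a property also used in [BG, §4.2].

To allow a nonzero mean, put $W=X+\gamma J$, where $J$ is the all-ones matrix and $\gamma=\gamma_n\in\mathbb R$ is arbitrary. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $W/\sqrt n$, and let $u_j=(u_{ij})_i$ be any measurable choice of orthonormal eigenvectors. Define
$$B_n(s,t)=\sum_{i\le ns}\sum_{j\le nt}\Big(|u_{ij}|^2-\frac1n\Big),\qquad \widehat B_n(s,E)=\sum_{i\le ns}\sum_{j:\lambda_j\le E}\Big(|u_{ij}|^2-\frac1n\Big).$$
We write $\Rightarrow$ for weak convergence in the uniform norm [VW, §1.5]. All our limits are continuous, and this convergence implies Skorokhod convergence. The *bivariate Brownian bridge* is the centered Gaussian process with covariance $(s\wedge s'-ss')(t\wedge t'-tt')$. Put $\beta=1$ in the real case and $\beta=2$ in the complex case.

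### 1.1 Previous results

Donati-Martin and Rouault [DR] proved that $\sqrt{\beta/2}\,B_n$ converges to the bridge for the GOE and GUE. Benaych-Georges [BG, Theorem 2.6] extended this to entries that have a density and all moments, and that match twelve Gaussian moments off the diagonal and ten on it. He conjectured that matching the moments of orders 1, 2 and 4 is necessary and sufficient.

Cipolloni, Erdős and Schröder proved optimal bounds on eigenvector overlaps [CES1]. In [CES2] they proved central limit theorems for $\operatorname{Tr}f(X/\sqrt n)A$ with $f\in H^2$, and for sums of between $n^\varepsilon$ and $n^{1-\varepsilon}$ consecutive overlaps. These results assume all moments, and the limit theorems are finite-dimensional. The covariance in Theorem 1 below is their formula evaluated at indicator functions.

One-parameter eigenvector processes were treated in [BPZ], under four matching moments, and in [BR], for a single eigenvector. For Lévy matrices and graphs of bounded average degree, Benaych-Georges and Guionnet [BGG] obtained Gaussian fluctuations of order $\sqrt n$.

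I know of no earlier functional limit theorem for $B_n$ under a fourth moment condition, no necessity result, and no such theorem between the regimes of [BG] and [BGG].

### 1.2 New results

Let $\mu_0$ be the semicircle law and $F$ its distribution function. Let $U_k(2\cos\vartheta)=\sin((k+1)\vartheta)/\sin\vartheta$ be its orthonormal polynomials, and put $f_k(E)=\int_{-\infty}^EU_k\,d\mu_0$. On $[-2,2]$,
$$f_1(E)=-\frac{(4-E^2)^{3/2}}{6\pi},\qquad f_2(E)=-\frac{E(4-E^2)^{3/2}}{8\pi}.$$

**Theorem 1.** Assume (A). Suppose that $|x|^4$ and $y^2$ are uniformly integrable, and that $\mathbb E|x|^4\to m_4$, $\operatorname{Var}y\to\sigma^2$ and $\mathbb Ex^2\to\tau$. Then $B_n\Rightarrow B$, a continuous centered Gaussian process with covariance $(s\wedge s'-ss')\mathcal K(t,t')$, where
$$\mathcal K(F(E),F(E'))=\sum_{k\ge1}a_kf_k(E)f_k(E'),\qquad a_1=\sigma^2,\quad a_2=m_4-1,\quad a_k=1+\tau^k\ \ (k\ge3).$$

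For laws not depending on $n$, the added hypothesis is just $\mathbb E|x|^4+\mathbb Ey^2<\infty$. If $\tau=2-\beta$, Parseval's identity gives, for $t=F(E)$ and $t'=F(E')$,
$$\mathcal K(t,t')=\tfrac2\beta(t\wedge t'-tt')+(\sigma^2-\tfrac2\beta)f_1(E)f_1(E')+(m_4-4+\beta)f_2(E)f_2(E').$$

In general, the size of the fluctuations is $b_n$, where
$$b_n^2=\mathbb E[|x|^4\wedge n^2]+\mathbb E[y^2\wedge n].$$

**Theorem 2.** Assume (A), with laws not depending on $n$. Then $\|B_n\|_\infty/b_n$ and its reciprocal are bounded in probability as $n\to\infty$. In particular, $\|B_n\|_\infty$ is tight if and only if $\mathbb E|x|^4+\mathbb Ey^2<\infty$.

**Corollary 3.** In the setting of Theorem 2, $\sqrt{\beta/2}\,B_n$ converges to the bivariate Brownian bridge if and only if
$$\mathbb E|x|^4=4-\beta,\qquad \operatorname{Var}y=2/\beta,\qquad \mathbb Ex^2=2-\beta.$$

This settles the conjecture of [BG] for these ensembles. Neither the third moment nor the mean $\gamma$ matters. The diagonal variance and $\mathbb Ex^2$ do matter, so they must be held fixed in [BG, Theorem 2.3], which states that the limit depends only on $m_4$.

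For the case $b_n\to\infty$, define for $r\ge0$ the probability measure
$$\mu_r(dE)=\frac{1+r}{(1+r)^2-rE^2}\,\mu_0(dE)+\mathbf 1_{r>1}\frac{r-1}{2r}\big(\delta_{\sqrt r+1/\sqrt r}+\delta_{-\sqrt r-1/\sqrt r}\big).$$
Put $\psi_r(E)=(\mu_r-\mu_0)((-\infty,E])/(r\wedge1)$ for $r>0$, and $\psi_0=f_2$. These functions are uniformly bounded.

**Theorem 4.** Assume (A) and $b_n\to\infty$. Suppose that the measures
$$\nu_n(\cdot)=b_n^{-2}\,\mathbb E\big[|x|^4\wedge n^2;\ |x|^2/n\in\cdot\,\big]$$
converge weakly to a probability measure $\nu$ on $[0,\infty)$ with no atoms in $(1,\infty)$. Then $\widehat B_n/b_n\Rightarrow\widehat B$ on $[0,1]\times\mathbb R$, where $\widehat B$ is the continuous centered Gaussian process with covariance
$$(s\wedge s'-ss')\int\psi_r(E)\psi_r(E')\,\nu(dr).$$
If $|x|^2$ is uniformly integrable, then also $B_n(s,t)/b_n\Rightarrow\widehat B(s,F^{-1}(t))$ on $[0,1]\times[\varepsilon,1-\varepsilon]$ for every $\varepsilon>0$.

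Here are two examples.

* Let $\mathbb P(|x|>u)\sim cu^{-\alpha}$ with $2<\alpha<4$, and let $\mathbb Ey^2<\infty$. Then $b_n\asymp n^{1-\alpha/4}$, the scale found for eigenvalue statistics in [BGM], and $\nu(dr)=\frac{\alpha(4-\alpha)}8(r\wedge1)^2r^{-1-\alpha/2}dr$. The limit does not vanish as $t\downarrow0$, so the restriction on $t$ is needed.
* For the adjacency matrix of $G(n,p)$, divided by $\sqrt{p(1-p)}$, with $p\to0$ and $np\to\infty$ at any rate, we have $b_n^2\sim1/p$ and $\nu=\delta_0$. The limit is $f_2(E)$ times a Brownian bridge in $s$.

The last theorem removes the conjugation symmetry when all moments exist. In particular it contains [BG, Theorem 2.6].

**Theorem 5.** Theorem 1 holds without the assumption $x\overset d=\bar x$ if $\gamma=0$, $\mathbb Ey=0$, $\mathbb Ex^2\in\mathbb R$, and $\sup_n\mathbb E(|x|^p+|y|^p)<\infty$ for all $p$.

**Method.** As in [Si, BG], we study the spectral measures of the coordinate vectors. Their distribution functions trace a curve in $\mathbb R^n$, and $\widehat B_n$ is obtained by summing the coordinates of this curve in random order. Tightness therefore follows from a bound on the Euclidean covering numbers of the curve. That bound needs only a weak $\ell^2$ local law, which we prove under (A) alone. Exchangeability was used to deduce quantum unique ergodicity from entrywise estimates in [BKY, §8].

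## 2. Estimates for one row

Throughout, $n$ is large. Put $\theta=b_n^2/n$ and $v_n=\mathbb E[|x|^2;|x|\le\sqrt n]$. By (A), $v_n\to1$ and $\theta\to0$. Also $b_n\ge v_n$, so $1/n\le2\theta$.

Let $H=X/\sqrt{nv_n}$ and $\widetilde H=W/\sqrt{nv_n}$. In Sections 2–6 we define $\lambda_j$ and $\widehat B_n$ using $\widetilde H$. This rescales $E$ by a factor tending to 1 and affects none of the statements.

For $z=E+\mathrm i\eta$ with $\eta>0$, let $G=(H-z)^{-1}$, $\widetilde G=(\widetilde H-z)^{-1}$ and $m_n=n^{-1}\operatorname{Tr}G$. Let $m$ be the Stieltjes transform of $\mu_0$, and $\rho=\operatorname{Im}m$. Recall that $m+1/m=-z$, that $|m|<1$, and that $\rho\asymp\sqrt{2-|E|+\eta}$ for $|E|\le2$, $\eta\le1$. Our main object is the vector
$$\Gamma(z)=b_n^{-1}\big(\widetilde G_{ii}(z)-m(z)\big)_{i\le n}.$$
Vector norms are Euclidean unless indicated.

Let $G^{(i)}$ be the resolvent of $H$ with row and column $i$ removed, padded with zeros. Let $\mathbb E_i$ be expectation over row $i$. The matrix $G-G^{(i)}=Ge_ie_i^*G/G_{ii}$ has trace norm $\operatorname{Im}G_{ii}/(\eta|G_{ii}|)$, and $\widetilde G-G$ has rank at most one. Hence
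$$\|G-G^{(i)}\|_1\le1/\eta,\qquad\|\widetilde G-G\|_1\le2/\eta.\tag{1}$$
The trace norm dominates the $\ell^1$ norm of the diagonal.

Fix $i$, and write $d=H_{ii}$, $h=(H_{ki})_{k\ne i}$ and $S_i=h^*G^{(i)}h$. Schur's formula is $1/G_{ii}=d-z-S_i$. Put $\hat h_k=h_k\mathbf 1_{|X_{ki}|\le\sqrt n}$ and $g_k=\hat h_k-\mathbb E\hat h_k$. Since $\mathbb P(|x|>\sqrt n)\le\theta/n$, we have
$$\mathbb P(h\ne\hat h)\le\theta,\quad\mathbb E|\hat h_k|^2=1/n,\quad\mathbb E|\hat h_k|^4\le C\theta/n,\quad|\mathbb E\hat h_k|\le C\sqrt\theta/n.$$
The last bound uses $\mathbb Ex=0$ and Cauchy–Schwarz. On $\{h=\hat h\}$,
$$S_i=\tfrac1n\operatorname{Tr}G^{(i)}+D_i+N_i+\epsilon_i,\qquad D_i=\sum_k\big(|\hat h_k|^2-\tfrac1n\big)G^{(i)}_{kk},\quad N_i=\sum_{k\ne l}\bar g_kG^{(i)}_{kl}g_l,\tag{2}$$
where $\epsilon_i$ collects the off-diagonal terms containing $\mathbb E\hat h$. These quantities satisfy
$$\begin{aligned}
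\mathbb E_i|D_i|^2&\le C\tfrac\theta n\textstyle\sum_k|G^{(i)}_{kk}|^2,&\qquad\mathbb E_i|\epsilon_i|^2&\le C\theta(n\eta)^{-2},\\
\mathbb E_i|N_i|^2&\le2n^{-2}\|G^{(i)}\|_{HS}^2,&\mathbb E_i|N_i|^4&\le C(\theta/n)^2\|G^{(i)}\|_{HS}^4.
\end{aligned}\tag{3}$$
The bound on $\epsilon_i$ uses $\|\mathbb E\hat h\|^2\le C\theta/n$ and $\|G^{(i)}\|\le1/\eta$. For the fourth moment, split $N_i$ into the sums over $k<l$ and $k>l$. Apply twice the inequality $\|\sum\xi_j\|_{L^4}^2\le C\sum\|\xi_j\|_{L^4}^2$ for martingale differences, which follows from the inequalities of Burkholder and Minkowski.

Put $\Upsilon_i=S_i-d-m_n$. Schur's formula becomes $1+(z+m_n)G_{ii}=-\Upsilon_iG_{ii}$. Also $m_n^2+zm_n+1=(m_n-m)(m_n-1/m)$ and $\operatorname{Im}(m_n-1/m)\ge\rho$. Together with $G_{ii}-m=-m(1+(z+m)G_{ii})$, this gives
$$\begin{gathered}
|m_n-m|\le\frac1{n\rho}\sum_i|\Upsilon_iG_{ii}|,\qquad|G_{ii}-m|\le|\Upsilon_iG_{ii}|+|m_n-m||G_{ii}|,\\
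|\Upsilon_iG_{ii}|\le(1+|z|+|m_n|)(1+|G_{ii}|)(|\Upsilon_i|\wedge1).
\end{gathered}\tag{4}$$
By (1) and (2), $|\Upsilon_i|\wedge1\le P_i+Q_i$, where
$$P_i=\mathbf 1_{h\ne\hat h}+(|d|\wedge1)+|D_i|+|\epsilon_i|,\qquad Q_i=|N_i|+1/(n\eta).$$
Thus (1), (3) and (4) give, uniformly on compact subsets of the upper half-plane,
$$\mathbb E|G_{ii}-m|^2\le C\theta,\qquad\mathbb E\|\Gamma(z)\|^2\le C.\tag{5}$$

We also need a lower tail bound.

**Lemma 6.** Let $\xi$ have independent coordinates distributed as $x$. For every deterministic vector $u$ and nonzero matrix $M\ge0$,
$$\mathbb P\big((\xi+u)^*M(\xi+u)\le\tfrac1{16}\operatorname{Tr}M\big)\le C\exp\Big(-\frac{c\operatorname{Tr}M}{b_n^2\|M\|}\Big).$$

*Proof.* Put $L=10b_n$. Then $\mathbb E[|x|^2;|x|>L]\le b_n^2/L^2+1-v_n\le1/50$. Hence $\mathbb P(|x|>L)\le1/50$, and $x$ conditioned on $|x|\le L$ has variance at least $1/2$.

Let $I=\{k:|\xi_k|\le L\}$. By Hoeffding's inequality, $\sum_{k\in I}M_{kk}\ge\frac12\operatorname{Tr}M$ outside an event of probability $\exp(-c\operatorname{Tr}M/\|M\|)$. Condition on such an $I$ and on $(\xi_k)_{k\notin I}$. Then $\varphi=\|M^{1/2}(\xi+u)\|$ is a convex, $\|M\|^{1/2}$-Lipschitz function of independent variables bounded by $L$, and $\mathbb E\varphi^2\ge\frac14\operatorname{Tr}M$. Talagrand's inequality [T, Theorem 2.1.13] gives
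$$\mathbb P\big(|\varphi-(\mathbb E\varphi^2)^{1/2}|\ge t\big)\le Ce^{-ct^2/(L^2\|M\|)}.$$
Take $t=\frac14\sqrt{\operatorname{Tr}M}$. ∎

## 3. An $\ell^2$ local law

Let $\mathcal D=\{z:|E|\le2,\ 0<\eta\le1,\ \eta\rho\ge\theta^{5/9}\}$. Since $\eta\rho$ increases with $\eta$, this set is connected. It contains $\mathrm i$.

**Proposition 7.** Under (A), $\sup_{z\in\mathcal D}\eta^{4/5}\|\Gamma(z)\|=O_{\mathbb P}(1)$.

*Proof.* Let $\Delta(z)$ be the disc with center $z$ and radius $\eta/2$, and let $\mathcal D^+=\bigcup_{z\in\mathcal D}\Delta(z)$. The Stieltjes transform $s$ of a probability measure satisfies $|s'|\le\operatorname{Im}s/\eta$. Therefore
$$|s|\text{ and }\operatorname{Im}s\text{ stay, on }\Delta(z),\text{ within a factor }e\text{ of their values at }z.\tag{6}$$
In particular, on $\mathcal D^+$,
$$\rho^2\ge c\big(\big||E|-2\big|+\eta\big),\qquad\eta\rho\ge c\theta^{5/9},\qquad1/n\le2\theta\le C\eta^{9/5},\qquad n\eta\rho\ge c\theta^{-4/9}.\tag{7}$$

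*Step 1: moment bounds.* Let $\mathcal A_i(z)$ be the event that
$$\frac\rho{100}\le\frac1n\operatorname{Im}\operatorname{Tr}G^{(i)}\le100\rho,\qquad\frac1n\sum_k|G^{(i)}_{kk}|^2\le100\Big(1+\frac1{n\eta^2}\Big).$$
It is independent of row $i$. Put $P^2=n^{-1}\sum_i\mathbf 1_{\mathcal A_i}P_i^2$ and $Q^2=n^{-1}\sum_i\mathbf 1_{\mathcal A_i}Q_i^2$. Let $\omega$ be the fraction of indices $i$ for which $\mathcal A_i$ holds and $|G_{ii}|\vee|\widetilde G_{ii}|>C_1/\rho$, where $C_1$ is a large constant. On $\mathcal D^+$,
$$\mathbb EP^2\le C\theta\eta^{-1/5},\qquad\mathbb EQ^4\le C(\theta\rho/\eta)^2,\qquad\mathbb E\omega\le C\theta^4.$$
The first two bounds follow from (3), (7), Jensen's inequality and $\|G^{(i)}\|_{HS}^2=\operatorname{Im}\operatorname{Tr}G^{(i)}/\eta$.

For the third, use $|G_{ii}|\le1/\operatorname{Im}S_i$ and Lemma 6 with $M=\operatorname{Im}G^{(i)}$. The failure probability is at most $Ce^{-c\eta\rho/\theta}\le Ce^{-c\theta^{-4/9}}$. The same argument applies to $\widetilde G_{ii}$: the column is shifted by a deterministic vector, and the trace of the minor's resolvent changes by at most $2/\eta=o(n\rho)$.

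Define
$$\mathcal I=1+\int_{\mathcal D^+}\Big(\frac{\eta^{1/5}P^2}\theta+\frac{\eta^2Q^4}{\theta^2\rho^2}+\frac\omega{\theta^4}\Big)\frac{dE\,d\eta}{\eta^{4/5}\rho^2}.$$
By (7), $\mathbb E\mathcal I\le1+C\int_0^{3/2}\eta^{-4/5}(1+|\log\eta|)\,d\eta\le C$. Write $\langle\cdot\rangle_z$ for the average over $\Delta(z)$, a disc of area $\asymp\eta^2$. Simultaneously for all $z\in\mathcal D$,
$$\langle P^2\rangle_z\le C\mathcal I\theta\rho^2\eta^{-7/5},\qquad\langle Q^4\rangle_z\le C\mathcal I\theta^2\rho^4\eta^{-16/5},\qquad\langle\omega\rangle_z\le C\mathcal I\theta^4\eta^{-6/5}.$$
Put $\Xi=(P^2+Q^2)/\rho^2+\omega/\eta^2+1/(n\eta\rho)$. By Cauchy–Schwarz and (7),
$$\langle\Xi\rangle_z\le C\mathcal I\theta\eta^{-8/5}\qquad(z\in\mathcal D).\tag{8}$$

*Step 2: a self-improving bound.* Let $\Lambda^2=n^{-1}\sum_i|G_{ii}-m|^2$, and define $\widetilde\Lambda$ in the same way from $\widetilde G$. Suppose that $\Lambda(z)\le\rho(z)/2$ at some $z\in\mathcal D$.

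Then $|m_n-m|\le\rho/2$ at $z$. By (6), throughout $\Delta(z)$ we have $\rho/15\le\operatorname{Im}m_n\le15\rho$ and $n^{-1}\sum_i|G_{ii}|^2\le17$. By (1) and (7), every $\mathcal A_i$ holds throughout $\Delta(z)$.

On this disc, (4) and Cauchy–Schwarz give $|m_n-m|\le C(P+Q)/\rho$. Apply (4) again, using $|G_{ii}|\le1/\eta$ for the indices counted by $\omega$ and $|G_{ii}|\le C_1/\rho$ for the others. This gives $\Lambda^2\le C\Xi$. By (1),
$$\frac1n\sum_i|\widetilde G_{ii}-G_{ii}|^2\le\frac{4C_1}{n\eta\rho}+\frac{4\omega}{\eta^2},$$
so also $\widetilde\Lambda^2\le C\Xi$. Both $\Lambda^2$ and $\widetilde\Lambda^2$ are subharmonic, so (8) yields
$$\Lambda(z)^2+\widetilde\Lambda(z)^2\le C\mathcal I\theta\eta^{-8/5}.\tag{9}$$

*Step 3: continuity.* On $\mathcal D$ we have $\rho^2\ge c\eta$, hence $\eta^{8/5}\rho^2\ge c(\eta\rho)^{26/15}\ge c\theta^{26/27}$. So (9) implies $\Lambda^2/\rho^2\le C\mathcal I\theta^{1/27}$.

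With probability tending to one, $C\mathcal I\theta^{1/27}<1/4$ and, by (5), $\Lambda(\mathrm i)<\rho(\mathrm i)/2$. On this event the continuous function $\Lambda/\rho$ never equals $1/2$ on $\mathcal D$, so it stays below $1/2$. Thus (9) holds on all of $\mathcal D$. Since $\|\Gamma\|^2=\widetilde\Lambda^2/\theta$, the proposition follows. ∎

## 4. From resolvents to the process

### 4.1 The curve of spectral distribution functions

Let $F_i(E)=\sum_{j:\lambda_j\le E}|u_{ij}|^2$ and
$$Z(E)=b_n^{-1}\big(F_i(E)-F(E)\big)_{i\le n}.$$
Let $\Pi$ be the orthogonal projection onto vectors with zero sum. Then
$$\widehat B_n(s,E)=b_n\sum_{i\le ns}(\Pi Z(E))_i,\qquad\Gamma(z)=\int\frac{Z(u)}{(u-z)^2}\,du.$$
Let $Z^\eta$ be the convolution of $Z$ with the Poisson kernel $\eta/(\pi(u^2+\eta^2))$. It satisfies
$$\partial_EZ^\eta=\pi^{-1}\operatorname{Im}\Gamma(z),\qquad\partial_\eta Z^\eta=\pi^{-1}\operatorname{Re}\Gamma(z).\tag{10}$$
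We use Pleijel's inversion inequality, applied to Wigner matrices in [ES], in the pointwise form
$$\Big|\mathbf 1_{\lambda\le E}-\Big(\frac12-\frac1\pi\arctan\frac{\lambda-E}\eta\Big)+\frac\eta\pi\operatorname{Re}\frac1{\lambda-z}\Big|\le\eta\operatorname{Im}\frac1{\lambda-z}.\tag{11}$$
With $|\lambda-E|/\eta=\cot t$, this says $t-\sin t\cos t\le\pi\sin^2t$ on $[0,\pi/2]$. That holds because the left side equals $\int_0^t2\sin^2u\,du$.

**Lemma 8.** There is a random $K\ge1$ with $K=O_{\mathbb P}(1)$ such that:

(a) $\|Z(E)-Z^\eta(E)\|\le K\eta^{1/5}$ for $|E|\le2$ and $\theta^{5/18}\le\eta\le1$;

(b) $\|Z(E)-Z(E')\|\le K(|E-E'|^{1/5}+\theta^{1/18})$ for $E,E'\in[-2,2]$;

(c) $\sup_{E\in\mathbb R}\|Z(E)\|\le K$;

(d) the covering numbers of $\{\Pi Z(E):E\in\mathbb R\}$ satisfy $\mathcal N(\varepsilon)\le C(K/\varepsilon)^{20}$ for $0<\varepsilon\le K$.

*Proof.* For $|E|\le2$, let $\eta_0$ solve $\eta_0\rho(E+\mathrm i\eta_0)=\theta^{5/9}$. Then $\eta_0\le C\theta^{10/27}\le\theta^{5/18}$. Integrating (11) against $dF_i$ and $dF$ gives
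$$\|Z(E)-Z^{\eta_0}(E)\|\le2\eta_0\|\Gamma(E+\mathrm i\eta_0)\|+2\theta^{5/9}\sqrt n/b_n.$$
The last term is $2\theta^{1/18}$. Integrating (10) from $\eta_0$ to $\eta$ and using Proposition 7 proves (a). For (b), use (a) and integrate (10) horizontally at height $\eta=(|E-E'|\vee\theta^{5/18})\wedge1$.

The coordinates of $Z$ are nondecreasing on $(-\infty,-2]$ and on $[2,\infty)$. For $T\ge2$ we have $Z(-T)\ge0\ge Z(T)$ coordinatewise, so
$$\|Z(\pm T)\|\le\|Z(T)-Z(-T)\|.\tag{12}$$
Taking $T=2$ and using (b) proves (c), after enlarging $K$.

If $w_1\le\dots\le w_p$ coordinatewise, then $\sum_j\|w_{j+1}-w_j\|^2\le\|w_p-w_1\|^2$. So a coordinatewise monotone curve of diameter at most $CK$ is covered by $C(K/\varepsilon)^2$ balls of radius $\varepsilon$. This handles $|E|\ge2$.

If $\varepsilon\ge2K\theta^{1/18}$, then by (b) the part $|E|\le2$ is covered by $C(K/\varepsilon)^5$ balls. Otherwise, divide $[-2,2]$ into $\lceil1/\theta\rceil$ equal intervals. On each of them the monotone curve $b_n^{-1}(F_i(E))_i$ has diameter at most $2K+C\sqrt\theta$, and its image under $\Pi$ is $\Pi Z(E)$. Hence $C\theta^{-1}(K/\varepsilon)^2\le C(K/\varepsilon)^{20}$ balls suffice. ∎

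### 4.2 Summing in random order

Let $\varpi$ be a uniform permutation independent of $X$. For $w$ with zero sum, put $\Sigma_w(s)=\sum_{i\le ns}w_{\varpi(i)}$. By permutation invariance,
$$\big(\widehat B_n(s,E)/b_n\big)_{s,E}\overset d=\big(\Sigma_{\Pi Z(E)}(s)\big)_{s,E}.\tag{13}$$

For real $w$ we have
$$\mathbb P(\|\Sigma_w\|_\infty>t)\le4e^{-t^2/(16\|w\|^2)}.\tag{14}$$
To see this, let $k=\lfloor n/2\rfloor$, $T_j=\sum_{i\le j}w_{\varpi(i)}$ and $T'=T_{2k}-T_k$. Given $\varpi(1),\dots,\varpi(k)$, the mean of $T_k-T'$ is $\frac n{n-k}T_k$. Jensen's inequality and independent random swaps of the pairs $(i,k+i)$ give $\mathbb Ee^{aT_k}\le e^{a^2\|w\|^2}$. The sequence $\frac{n-k}{n-j}T_j$, $j\le k$, is a martingale, and $\frac{n-k}{n-j}\ge\frac12$. Doob's inequality therefore controls $\max_{j\le k}|T_j|$. Reversing the order controls $j>k$.

Dudley's chaining bound [VW, Corollary 2.2.8] applies to increments measured in any norm, since its proof uses only the triangle inequality. By (14),
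$$\mathbb E_\varpi\sup_{\|Z(E)-Z(E')\|\le\delta}\big\|\Sigma_{\Pi Z(E)}-\Sigma_{\Pi Z(E')}\big\|_\infty\le C\int_0^\delta\sqrt{\log(1+\mathcal N(\varepsilon))}\,d\varepsilon.\tag{15}$$
Since $Z(E)=0$ for large $|E|$, Lemma 8 now gives, under (A) alone,
$$\|\widehat B_n\|_\infty=O_{\mathbb P}(b_n).\tag{16}$$

We use two classical results on random permutations.

* **[Bo]** Let a real array $c(i,j)$ have zero row and column sums, and put $\varsigma^2=\frac1{n-1}\sum c(i,j)^2$. Then $\varsigma^{-1}\sum_ic(i,\varpi(i))$ is within $C\max|c(i,j)|/\varsigma$ of a standard Gaussian in Kolmogorov distance.
* **[Bi, Theorem 24.1]** If $w$ has zero sum, $\|w\|\to1$ and $\|w\|_\infty\to0$, then $\Sigma_w$ converges to a Brownian bridge.

**Proposition 9.** Let $\psi$ be a continuous map from $[-\infty,\infty]$ to a real Hilbert space, with $\psi(\pm\infty)=0$. Put $\hat\psi(z)=\int\psi(u)(u-z)^{-2}du$, and extend the inner product bilinearly. Suppose that for all $z,z'\notin\mathbb R$, in probability,
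$$\sum_i\Gamma_i(z)\Gamma_i(z')\to\langle\hat\psi(z),\hat\psi(z')\rangle,\qquad\|\Gamma(z)\|_\infty+\|(1-\Pi)\Gamma(z)\|\to0.\tag{17}$$
Then $\widehat B_n/b_n$ converges, in the sense of $\Rightarrow$, to the continuous centered Gaussian process with covariance $(s\wedge s'-ss')\langle\psi(E),\psi(E')\rangle$.

*Proof.* By (5) and Cauchy's formula, $\Gamma$ and its derivative are $O_{\mathbb P}(1)$ uniformly on compact sets. So (17) holds locally uniformly. Fix $\eta$ and integrate (10) in $E$. The inner products of increments of $Z^\eta$ then converge to those of the Poisson convolution $\psi^\eta$. The supremum norms of these increments, and their images under $1-\Pi$, tend to zero.

We claim that for each fixed $E$, $\|Z(E)-Z^\eta(E)\|\to0$ in probability as $n\to\infty$ and then $\eta\to0$. For $|E|\le2$ this is Lemma 8(a).

For $|E|>2$, take $0<2\delta<|E|-2$. Let $Z^*$ be the convolution of $Z$ with the Poisson kernel conditioned on $[-\delta,\delta]$. By Lemma 8(c), $\|Z^*-Z^\eta\|\le CK\eta/\delta$ everywhere. By monotonicity, $Z(E)$ and $Z^*(E)$ both lie coordinatewise between $Z^*(E-\delta)$ and $Z^*(E+\delta)$. Hence
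$$\|Z(E)-Z^\eta(E)\|\le\|Z^\eta(E+\delta)-Z^\eta(E-\delta)\|+CK\eta/\delta.$$
Let $n\to\infty$, then $\eta\to0$, then $\delta\to0$. Continuity of $\psi$ proves the claim.

The statements of the first paragraph therefore hold for increments of $Z$, with $\psi$ in place of $\psi^\eta$. By (12) and $\psi(\pm\infty)=0$, $\|Z(-T)\|\to0$ in probability as $n\to\infty$ and then $T\to\infty$. Thus, in probability,
$$\langle Z(E),Z(E')\rangle\to\langle\psi(E),\psi(E')\rangle,\qquad\|Z(E)\|_\infty+\|(1-\Pi)Z(E)\|\to0.\tag{18}$$

Condition on $X$. A linear combination of values of the right side of (13) equals $\sum_ic(i,\varpi(i))$, with
$$c(i,j)=\sum_l\alpha_l\big(\mathbf 1_{i\le ns_l}-\lfloor ns_l\rfloor/n\big)(\Pi Z(E_l))_j.$$
So (18) and [Bo] give convergence of the finite-dimensional distributions.

It remains to prove equicontinuity. For each $\delta>0$ we can cover $[-\infty,\infty]$ by finitely many closed intervals such that, with probability at least $1-\delta$ for large $n$, the oscillation of $Z$ on each is at most $\delta$. Inside $[-2,2]$ this follows from Lemma 8(b). Outside, monotonicity bounds the oscillation by the increment between the endpoints, and (18) applies. By (15) and Lemma 8(d), it now suffices to have asymptotic equicontinuity in $s$ at each of the finitely many endpoints $E$. This follows from [Bi] if $\psi(E)\ne0$, and from (14) if $\psi(E)=0$. ∎

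### 4.3 From energies to indices

Tao and Vu [TV, Theorems 1.3 and 5.1] proved the following. A real symmetric or Hermitian matrix with independent entries has simple spectrum with probability $1-o(1)$, provided that no off-diagonal entry has an atom of mass greater than $1-c$, for a fixed $c>0$.

This applies to $W$ whenever $|x|^2$ is uniformly integrable, because $x$ has mean zero and variance one. In that case, with probability $1-o(1)$,
$$B_n(s,t)=\widehat B_n(s,\lambda_{\lfloor nt\rfloor})\quad\text{for all }s,t,\qquad\lambda_0:=-\infty.\tag{19}$$
Moreover $\sup_t|F(\lambda_{\lfloor nt\rfloor})-t|\to0$ in probability, by the semicircle law, which is contained in Lemma 8(c).

## 5. Linearization at a fixed spectral parameter

Fix $z$ with $\eta>0$. Constants may now depend on $z$, and the lower half-plane follows by conjugation. Write $V\approx V'$ if $\mathbb E|V-V'|^2=o(\theta)$. For $r\ge0$ and $a\in\mathbb R$, put
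$$\phi(r)=\frac m{1-rm^2}-m,\qquad\chi(a)=\frac m{1+am}-m.$$
We have $|1/m-rm|\asymp1+r$ and $|1/m+a|\asymp1+|a|$. Hence $|\phi(r)|\asymp r\wedge1$, $|\chi(a)|\asymp|a|\wedge1$, and
$$|\phi(r)-m^3r|\le Cr(r\wedge1),\qquad|\chi(a)+m^2a|\le C|a|(|a|\wedge1).\tag{20}$$
Define $\delta_n=m_n-m$ and
$$L_i=\chi(H_{ii})+\sum_{k\ne i}\Big(\phi(|H_{ki}|^2)-\mathbb E\phi(|H_{ki}|^2)\Big).$$
The next lemma extends to all of (A) the expansion of a resolvent entry familiar for light tails; see [PRS].

**Lemma 10.** $G_{ii}-m\approx L_i+m^2N_i+m^2\delta_n$.

*Proof.* We have
$$\mathbb E|G^{(i)}_{kk}-m|^2\le C\theta\ \ (k\ne i),\qquad\mathbb E|N_i|^2\le C/n,\qquad\mathbb E|N_i|^4+\mathbb E|\delta_n|^4\le C\theta^2.\tag{21}$$
The first bound follows from (1), (5) and exchangeability, and the bounds on $N_i$ follow from (3). For $\delta_n$, use $|\mathbb E\delta_n|\le C\sqrt\theta$ and Azuma's inequality: by (1), changing one row and column changes $m_n$ by at most $C/n$.

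Let $\mathcal R$ be the difference between the two sides of the lemma. Fix $\varepsilon\in(0,1/2)$ and call an entry of $H$ *big* if its modulus exceeds $\varepsilon$. Let $\mathcal E$ be the event that row $i$, including its diagonal entry, has no big entry.

*On $\mathcal E^c$.* The expected number of big entries in row $i$ is at most $C\varepsilon^{-4}\theta$. To obtain $\mathbb E[|\mathcal R|^2;\mathcal E^c]=o(\theta)$, it thus suffices to show that $\mathbb E[|\mathcal R|^2\mid H_{ki}=a]\to0$ uniformly in $k$ and $a$.

Let $k\ne i$. Under this conditioning, $L_i-\phi(|a|^2)$ and $N_i$ tend to zero in $L^2$, by independence and the bounds $|g_k|\le C$ and $|\mathbb E\phi(|H_{ki}|^2)|\le C/n$. So does $\delta_n$, by (1) and (5).

The form $S_i$ is the sum of three parts: $|a|^2G^{(i)}_{kk}$; cross terms with second moment $O(|a|^2/n)$; and a term independent of $H_{ki}$. The last part tends to $m$ in probability, because unconditionally it differs from $S_i$ by $o_{\mathbb P}(1)$, and $S_i\to m$ by (2), (3) and (5). Therefore
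$$1/G_{ii}=1/m-|a|^2m+o_{\mathbb P}(1+|a|^2).$$
The bounded variable $G_{ii}-m-\phi(|a|^2)$ thus tends to zero in $L^2$, uniformly in $a$. For $k=i$ we have $1/G_{ii}=1/m+a+o_{\mathbb P}(1)$, and the same argument applies with $\chi(a)$ in place of $\phi(|a|^2)$.

*On $\mathcal E$.* Here $h=\hat h$. Let $R$ be the centered version of $\sum_{k\ne i}|h_k|^2\mathbf 1_{|h_k|\le\varepsilon}$. Then $\mathbb ER^4\le C(\varepsilon^4\theta+\theta^2)$, and on $\mathcal E$ we have $\sum_{k\ne i}(|\hat h_k|^2-1/n)=R+O(\varepsilon^{-2}\theta)$. Put
$$T=S_i-d-m,\qquad T_0=mR-d+N_i+\delta_n.$$
By (21), $D_i\approx m\sum_{k\ne i}(|\hat h_k|^2-1/n)$. Hence (2), (3) and (21) give
$$\mathbb E[|T-T_0|^2;\mathcal E]=o(\theta),\qquad\mathbb E[|T_0|^4;\mathcal E]\le C\varepsilon^2\theta+o(\theta).$$
Schur's formula reads $G_{ii}-m=mG_{ii}T$, and $G_{ii}$ is bounded. So
$$|G_{ii}-m-m^2T|\le C|T|(|T|\wedge1)\le C(|T_0|^2+|T-T_0|).$$
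Finally, big entries contribute $O(\varepsilon^{-4}\theta)$ to the expectations in the definition of $L_i$. For the remaining independent centered terms, (20) gives
$$\mathbb E[|L_i-m^3R+m^2d|^2;\mathcal E]\le C\varepsilon^2\theta+o(\theta).$$
Thus $\mathbb E[|\mathcal R|^2;\mathcal E]\le C\varepsilon^2\theta+o(\theta)$. Let $\varepsilon\to0$. ∎

## 6. Proofs of Theorems 1, 2 and 4

### Proof of Theorem 1

Subtracting a multiple of the identity, we may assume $\mathbb Ey=0$. Then $b_n^2\to b^2=m_4+\sigma^2$. Put
$$V_i(z)=-m^2X_{ii}+\frac{m^3}{\sqrt n}\sum_{k\ne i}(|X_{ki}|^2-1)+m^2\sqrt n\,N_i.$$
Lemma 10, (20) and uniform integrability give
$$\sqrt n\,(G_{ii}-m-m^2\delta_n)-V_i\to0\quad\text{in }L^2.\tag{22}$$
The variables $|V_i|^2$ are uniformly integrable. For the first term of $V_i$ this is assumed, and the last is bounded in $L^4$. Truncating and recentering the summands splits the middle term into a part bounded in $L^4$ and a part arbitrarily small in $L^2$.

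*The covariance.* Define $V_1^\circ,V_2^\circ$ like $V_1,V_2$, but omit the terms containing $X_{12}$ and use the resolvent of the minor with indices 1 and 2 removed. By (1), applied to minors, $V_j-V_j^\circ\to0$ in $L^2$. Given the $\sigma$-field $\mathcal F$ of that minor, $V_1^\circ$ and $V_2^\circ$ are centered, independent and identically distributed.

Write $G'=G(z')$ and $q=m(z)m(z')$, so $|q|<1$. The three terms of $V_1^\circ$ are conditionally uncorrelated. Using (1) to return to the full resolvents, we get
$$\mathbb E[V_1^\circ(z)V_1^\circ(z')\mid\mathcal F]=\sigma^2q^2+(m_4-1)q^3+\frac{q^2}n\sum_{k\ne l}\big(G_{kl}G'_{lk}+\tau^2G_{kl}G'_{kl}\big)+o(1).$$
Block inversion gives
$$(GG')_{ii}=G_{ii}G'_{ii}\big(1+h^*G^{(i)}G'^{(i)}h\big),\qquad(GG'^{\mathsf T})_{ii}=G_{ii}G'_{ii}\big(1+h^*G^{(i)}(G'^{(i)})^{\mathsf T}\bar h\big).$$
Both quadratic forms have conditional variance $O(1/n)$. Averaging over $i$ and solving the resulting linear equations yields, in probability,
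$$\tfrac1n\operatorname{Tr}GG'\to\frac q{1-q},\qquad\tfrac1n\operatorname{Tr}GG'^{\mathsf T}\to\frac q{1-\tau q}.$$
Since $n^{-1}\sum_kG_{kk}G'_{kk}\to q$, the conditional covariance converges in probability to
$$\kappa=\sum_{k\ge1}a_kq^{k+1}.$$

*A law of large numbers.* Let $\Psi_i=V_i(z)V_i(z')$, and let $t_A$ be the projection of $\mathbb C$ onto the disc of radius $A$. Exchangeability and conditional independence give
$$\mathbb E\Big|\frac1n\sum_it_A(\Psi_i)-\kappa\Big|^2=\mathbb E\big|\mathbb E[t_A(\Psi_1^\circ)\mid\mathcal F]-\kappa\big|^2+o(1).$$
The conditional expectation is bounded independently of $A$. By uniform integrability, the right side tends to zero as $n\to\infty$ and then $A\to\infty$, and the truncation on the left has a vanishing effect in $L^1$. Thus $n^{-1}\sum_i\Psi_i\to\kappa$ in probability.

The same argument gives $n^{-1}\sum_iV_i\to0$. Averaging (22) then gives $\sqrt n\,\delta_n\to0$, because $m^2\ne1$. Uniform integrability also gives $\max_i|V_i|/\sqrt n\to0$ in probability.

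*The mean.* Let $e=n^{-1/2}(1,\dots,1)^{\mathsf T}$ and write $\widetilde H=H+a\,ee^*$. If $a\ne0$, then
$$\widetilde G-G=-\frac{Gee^*G}{a^{-1}+e^*Ge}.$$
The imaginary part of the denominator is $\eta\|Ge\|^2\ge\eta\|(H-\bar z)e\|^{-2}$, and $\mathbb E\|He\|^2=O(1)$. Also $(Ge)_i=G_{ii}(n^{-1/2}-h^*G^{(i)}e)$ has fourth moment $O(n^{-2})$, so $\|Ge\|_\infty\to0$ in probability. Hence $\sum_i|\widetilde G_{ii}-G_{ii}|^2\to0$ in probability.

*Conclusion.* By the three-term recurrence, the Stieltjes transform of $U_k\,d\mu_0$ is $(-1)^km^{k+1}$. We have therefore verified (17) with
$$\psi(E)=b^{-1}\big(\sqrt{a_k}\,f_k(E)\big)_{k\ge1}\in\ell^2.$$
This map is continuous by Bessel's inequality, and it vanishes for $|E|\ge2$. Proposition 9 gives $\widehat B_n(s,E)\Rightarrow B(s,F(E))$, and (19) finishes the proof. ∎

### The case $b_n\to\infty$

Assume (A) and $b_n\to\infty$. Then $N_i\approx0$ and $\|\Gamma\|_\infty\le C/b_n$. By (1), $\widetilde G-G$ contributes $o(1)$ to $\Gamma$ in norm.

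Resample an off-diagonal entry $H_{kl}$, with new value $H'_{kl}$. Only $L_k$ and $L_l$ change, each by at most $C\big((|H_{kl}|^2+|H'_{kl}|^2)\wedge1\big)$. This bound has second moment at most $C\theta/n$. The other terms of $L_k$ and $L_l$ are independent of this entry and bounded in $L^2$. A diagonal entry similarly gives a change with second moment at most $C\theta$. The Efron–Stein inequality therefore gives
$$\operatorname{Var}\sum_iL_i(z)L_i(z')+\operatorname{Var}\sum_iL_i(z)\le Cb_n^2.$$
The projection $\Pi$ removes the term $m^2\delta_n$ in Lemma 10. Hence, with bilinear covariance,
$$\sum_i(\Pi\Gamma(z))_i(\Pi\Gamma(z'))_i=\theta^{-1}\operatorname{Cov}\big(L_1(z),L_1(z')\big)+o_{\mathbb P}(1).\tag{23}$$

**Proof of Theorem 4.** Since $\nu$ has mass one, $\mathbb E[y^2\wedge n]=o(b_n^2)$, so $\chi(H_{ii})\approx0$. Averaging Lemma 10 over $i$ gives $\delta_n\approx0$. Thus $(1-\Pi)\Gamma\to0$.

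Write $\phi_z$ to show the dependence on $z$. As $|\mathbb E\phi_z(|H_{12}|^2)|\le C/n$ and $v_n\to1$, the right side of (23) converges to
$$\int\frac{\phi_z(r)\phi_{z'}(r)}{(r\wedge1)^2}\,\nu(dr).$$
Here $\phi_z(r)/(r\wedge1)$ is bounded and continuous, with value $m^3$ at $r=0$.

Stieltjes inversion shows that $m/(1-rm^2)$ is the transform of $\mu_r$. So (17) holds with $\psi(E)=(r\mapsto\psi_r(E))\in L^2(\nu)$. For a given $E$, at most one measure $\mu_r$ has an atom at $E$, and it has $r>1$. By dominated convergence, $\psi$ is continuous and vanishes at $\pm\infty$. Apply Proposition 9, and then (19). ∎

**Proof of Theorem 2.** By (19), $\|B_n\|_\infty=\|\widehat B_n\|_\infty$ with probability $1-o(1)$, so the upper bound is (16). If $b_n$ is bounded, the lower bound follows from Theorem 1, since $a_4>0$.

Otherwise $b_n\to\infty$. Take $z=\mathrm i$. We have $|\mathbb E\phi(|H_{12}|^2)|\le C/n$, and $|\chi(H_{11})|\le C/\sqrt n$ with probability at least $1/2$. Hence
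$$\mathbb E|L_1-\mathbb EL_1|^2\ge c\,\mathbb E|\chi(H_{11})|^2+(n-1)\mathbb E|\phi(|H_{12}|^2)|^2-C/n\ge c'\theta.$$
Apply (23) with $z'=\bar z$. With probability $1-o(1)$, the real or the imaginary part of $w=\Pi\Gamma(\mathrm i)$ has norm at least $c$. Also $\|w\|_\infty\le C/b_n$. So [Bo] gives
$$\limsup_n\mathbb P(|\Sigma_w(1/2)|\le\delta)\le C\delta.$$
By (13), $\Sigma_w(1/2)$ has the law of $b_n^{-1}\int\widehat B_n(\frac12,E)(E-\mathrm i)^{-2}dE$. The modulus of this variable is at most $\pi\|\widehat B_n\|_\infty/b_n$, which proves the lower bound. ∎

**Proof of Corollary 3.** Convergence makes $\|B_n\|_\infty$ tight. By Theorem 2 the hypotheses of Theorem 1 then hold. The covariance determines the coefficients $a_k$, because $\int_{-2}^2f_kU_j'\,dE=-\delta_{jk}$. So the limit of $\sqrt{\beta/2}\,B_n$ is the bridge exactly when $a_k=2/\beta$ for all $k$. This is equivalent to the three stated conditions. Their sufficiency is a case of Theorem 1. ∎

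## 7. Proof of Theorem 5

Here $H=X/\sqrt n$. Put $A_s=\operatorname{diag}(\mathbf 1_{i\le ns}-\lfloor ns\rfloor/n)$, so that $\widehat B_n(s,E)=\sum_{\lambda_j\le E}u_j^*A_su_j$.

Let $H_t$ be obtained from $H$ by conjugating each off-diagonal pair of entries independently with probability $t$. Theorem 1 applies to $H_{1/2}$, with the same $m_4$, $\sigma^2$ and $\tau$. We compare $H_0$ with $H_{1/2}$, using the interpolation technique of [KY].

*Smoothing.* Fix $\varepsilon=1/100$. For both matrices, with probability $1-o(1)$,
$$|u_j^*A_su_j|\le n^{-1/2+\varepsilon},\qquad|\operatorname{Tr}A_sG(z)|\le n^\varepsilon\eta^{-1/2},\qquad\operatorname{Im}m_n(z)\le2$$
for all $j$, $s$, $|E|\le2$ and $n^{-3/5}\le\eta\le1$. Moreover at most $n^\varepsilon$ eigenvalues lie outside $(-2,2)$. The first two bounds are [CES1, Theorem 2.2 and the traceless single-resolvent local law in §2]. The other two statements follow from the local semicircle law and rigidity [EYY]. Each fails with probability $O(n^{-D})$ for every $D$, so a union bound over a polynomial grid gives the uniformity.

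It follows that $\sup_{s,|E|\ge2}|\widehat B_n(s,E)|\to0$ in probability. Apply (11) at height $n^{-3/5}$, then integrate vertically, as in (10), up to $\eta=n^{-1/30}$. Uniformly for $s\in[0,1]$ and $|E|\le2$,
$$\widehat B_n(s,E)=Y(s,E)+o_{\mathbb P}(1),\qquad Y(s,E)=\frac1\pi\int_{-2}^E\operatorname{Im}\operatorname{Tr}A_sG(u+\mathrm i\eta)\,du.\tag{24}$$

*Comparison.* Let $\Phi(H)=f((Y_a)_a)$, where each $Y_a$ is a value of $Y$ or a difference of two values. Assume that $\sum_{a_1,\dots,a_j}|\partial_{a_1}\cdots\partial_{a_j}f|\le(\log n)^C$ for $1\le j\le6$. We claim that
$$\mathbb E\Phi(H_0)-\mathbb E\Phi(H_{1/2})\to0.\tag{25}$$

For $k<l$, let $\partial,\bar\partial$ be the Wirtinger derivatives in $H_{kl}$. We have $\partial G_{ab}=-G_{ak}G_{lb}$ and $\partial\operatorname{Tr}AG=-(GAG)_{lk}$. So for $1\le p+q\le6$, the derivative $\partial^p\bar\partial^q\Phi$ is a weighted integral of products of $p+q$ matrix entries with indices in $\{k,l\}$. The matrices have the form $G$ or $GA_sG$, at heights $\pm\eta$, and have norm at most $\eta^{-2}$. Neither the matrices nor the weights depend on $k,l$, and the total weight is at most $(\log n)^{C'}$. These derivatives are therefore bounded by $M=n^{2/5}(\log n)^{C'}$.

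In each product, $k$ occurs $p$ times as a column index and $q$ times as a row index. If $p\ne q$, some factor is thus off-diagonal. We deduce that
$$\Big|\sum_{k<l}\partial^p\bar\partial^q\Phi\Big|\le CMn\log n\qquad(p\ne q).\tag{26}$$
For products with at least two off-diagonal factors, use Cauchy–Schwarz and $\|\cdot\|_{HS}^2\le n\|\cdot\|^2$. A product with exactly one has the form $T_{kl}$, with $\|T\|\le\eta^{-12}$, once the diagonal factors are absorbed into $T$. Split $\{k<l\}$ dyadically into rectangles $I\times I'$, and use $|\sum_{I\times I'}T_{kl}|\le\|T\|\sqrt{|I||I'|}$. Each of the $O(\log n)$ levels contributes $O(n\|T\|)$, which proves (26).

Let $\xi$ be an independent copy of $x/\sqrt n$. Then
$$\frac d{dt}\mathbb E\Phi(H_t)=\sum_{k<l}\mathbb E\big[\Phi(H_t|_{H_{kl}=\bar\xi})-\Phi(H_t|_{H_{kl}=\xi})\big].$$
Expand each term to fourth order around $H_{kl}=0$. The total remainder is $O(Mn^{-1/2})$. The coefficient $\mathbb E[\bar\xi^p\xi^q-\xi^p\bar\xi^q]$ vanishes if $p=q$ or $p+q\le2$, and is $O(n^{-3/2})$ otherwise.

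The entry $(H_t)_{kl}$ is centered, so evaluating each derivative at $H_t$ instead of at $H_{kl}=0$ changes its expectation by $O(M/n)$. By (26),
$$\frac d{dt}\mathbb E\Phi(H_t)=O(Mn^{-1/2}\log n)=o(1)$$
uniformly in $t$. This proves (25).

*Conclusion.* Fixed smooth functions $f$ in (25) transfer the finite-dimensional limits of $Y$ from $H_{1/2}$ to $H_0$.

For equicontinuity, take a grid of mesh $1/n$ in $s$ and $n^{-3}$ in $E$. Let $Y_a$ range over the differences of $Y$ between grid points at distance at most $\delta$. With $\ell=\log^2n$, the quantity $\ell^{-1}\log\sum_ae^{\ell Y_a}$ is within $o(1)$ of $\max_aY_a$. Its derivatives of order $j$ have absolute sum at most $C_j\ell^{j-1}$. Composing it with a smooth cutoff and applying (25) transfers the bound on the modulus of continuity on the grid. This bound extends off the grid, since $Y$ depends on $s$ only through $\lfloor ns\rfloor$ and is $(n/\eta)$-Lipschitz in $E$.

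By (24), $\widehat B_n$ has the same limit for $H_0$ as for $H_{1/2}$. The time change (19) needs only [TV] and the semicircle law, so it completes the proof. ∎
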